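\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,natbib,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumptionpi}{Assumptions on $\pi$}
\newtheorem*{assumptionf}{Assumptions on $f$}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of admissibility for Bayes equivariant estimators\\
under spherical symmetry with unknown scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Maruyama and Strawderman that certain
generalized Bayes estimators of a spherically symmetric location vector, with unknown
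scale, are admissible among equivariant estimators.
An integration along rays from the origin turns the problem into a scalar least squares
problem whose weight has expectation $O(1/\lambda)$, where $\lambda$ is the noncentrality.
Admissibility then follows from one moment bound and the Cauchy--Schwarz inequality.
Both cases of the original theorem are covered at once, and the prior is never differentiated.
The hypotheses on the prior reduce to a single growth condition, and the weaker of the two
original tail conditions on the sampling density is always enough.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $X\in\R^p$ and $U\in\R^n$, with $p\geq 3$ and $n\geq 1$, have joint density
\begin{equation}\label{eq:model}
 \eta^{N/2}f(\eta\{\|x-\theta\|^2+\|u\|^2\}),\qquad N=p+n,
\end{equation}
where $f(\|v\|^2)$ is a probability density on $\R^N$ with identity covariance matrix.
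Neither $\theta\in\R^p$ nor $\eta>0$ is known, and an estimate $\delta$ of $\theta$ incurs
the loss $\eta\|\delta-\theta\|^2$. Put
\[
 S=\|U\|^2,\qquad Z=X/\sqrt{S},\qquad W=\|Z\|^2 .
\]
We compare estimators within the equivariant classes
\[
 \mathcal{D}_\psi=\bigl\{\{1-\psi(W)\}X\bigr\}\ \subset\
 \mathcal{D}_\xi=\bigl\{\{1-\xi(Z)\}X\bigr\},
\]
where $\psi$ and $\xi$ range over real measurable functions.

Let $\pi(\lambda)$ be a possibly improper prior density for $\lambda=\eta\|\theta\|^2$,
not almost everywhere zero. Define $c_m$ by
$\int_{\R^m}h(\|v\|^2)\rd v=c_m\int_0^\infty t^{m/2-1}h(t)\rd t$, and let
$\bar\pi(\lambda)=c_p^{-1}\lambda^{1-p/2}\pi(\lambda)$.
The (generalized) Bayes equivariant estimator is
\begin{equation}\label{eq:delta}
 \delta_\pi=\frac{Z^\T M_2(Z)}{\|Z\|^2M_1(Z)}X,
\end{equation}
where
\begin{equation}\label{eq:M}
\begin{gathered}
 M_1(z)=\iint q(z,\theta,\eta)\,\rd\theta\,\rd\eta,\qquad
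 M_2(z)=\iint \theta\,q(z,\theta,\eta)\,\rd\theta\,\rd\eta,\\
 q(z,\theta,\eta)=\eta^{p+n/2}f(\eta\{\|z-\theta\|^2+1\})\,\bar\pi(\eta\|\theta\|^2).
\end{gathered}
\end{equation}
By rotation invariance, $\delta_\pi\in\mathcal{D}_\psi$.

The main theorem of \citet{MS2020}, hereafter MS, gives conditions on $\pi$ and $f$ under
which $\delta_\pi$ is admissible in $\mathcal{D}_\psi$. It is Theorem 4.2 of the arXiv
version, whose numbering we follow. MS prove it by the method of \citet{Blyth1951} as
developed by \citet{BH1982}. They move a derivative onto the prior, approximate $\pi$ by
proper priors with an iterated logarithmic cutoff, and dominate the integrand of the
Bayes risk difference. The singularity of the differentiated prior at the origin calls for
separate lemmas. Priors near the harmonic prior $\pi\equiv 1$ form a second case, with a
further decomposition and a stronger condition on $f$. The argument fills their
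Appendices D--I. Our purpose is to prove the whole theorem without these steps.

In Section \ref{sec:risk}, we integrate by parts in the sample space, along the rays on
which $Z$ is constant. Up to a term that does not involve the estimator, the risk becomes
a scalar squared error with weight $S/W$. A single moment bound shows that this weight
contributes a factor $1/(1+\lambda)$. No prior is involved at this stage.

In Section \ref{sec:main}, we show that $\delta_\pi$ is admissible in $\mathcal{D}_\xi$,
and so in $\mathcal{D}_\psi$, whenever
\begin{equation}\label{eq:growth}
 \lim_{\epsilon\downarrow 0}\epsilon^2I(\epsilon)=0,\qquad\text{where }\
 I(\epsilon)=\int_0^\infty\frac{\pi(\lambda)}{(1+\lambda)^{1+\epsilon}}\,\rd\lambda .
\end{equation}
Every prior allowed by MS satisfies \eqref{eq:growth}. We integrate the inequality
expressing domination against $(1+\lambda)^{-\epsilon}\pi(\lambda)$. The cross term would
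vanish if $(1+\lambda)^{-\epsilon}$ were replaced by the statistic $(1+W)^{-\epsilon}$,
and the relative error of this replacement is of order $\epsilon$.
Integrating the domination inequality and applying the Cauchy--Schwarz inequality goes back
to \citet{Karlin1958} and \citet{Stein1959}. Controlling a risk difference by the
variation of the weight under the posterior is the idea behind \citet{Eaton1992}.

Section \ref{sec:cr} contains some concluding remarks. The proofs are in Appendices
\ref{ap:moment}--\ref{ap:main}, and they use no result from the papers cited.

For Gaussian $f$ and a parametric family of normal scale mixture priors,
\citet{MS2021a,MS2023} later obtained admissibility among all estimators, again by
Blyth's method; see also \citet{MKS2023}. Those arguments rely on the normal mixture form
and do not give the theorem for general $f$ and $\pi$. We know of no earlier proof in that
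generality other than the one in MS.

\section{Risk of equivariant estimators}
\label{sec:risk}
The following conditions are in force throughout.
\begin{assumptionf}\mbox{}
\begin{enumerate}[leftmargin=4em]
 \item[F.1] $f$ is finite and strictly positive on $[0,\infty)$.
 \item[F.2] $f$ has a derivative on $[0,\infty)$.
 \item[F.3.1] $\limsup_{t\to\infty}tf'(t)/f(t)<-N/2-2$.
\end{enumerate}
\end{assumptionf}
The labels are those of MS. Their stronger Assumption F.3.2, which we do not need,
has $-N/2-3$ in place of $-N/2-2$.

The risk of a member of $\mathcal{D}_\xi$ at $(\theta,\eta)$ equals its risk at $(\mu,1)$,
where $\mu=\eta^{1/2}\theta$. We therefore work with the expectation $E_\mu$ at $(\mu,1)$,
denote the risk by $R(\mu,\delta)$, and have $\lambda=\|\mu\|^2$.
We write the members of $\mathcal{D}_\xi$ as
\[
 \delta^\phi=\{1-\phi(Z)/W\}X .
\]
With $Q=\|X-\mu\|^2+S$ and $F(t)=\frac12\int_t^\infty f(s)\rd s$, let
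\[
 \Phi=\frac{NF(Q)}{Sf(Q)}-1,\qquad A=\frac{1+Q}{S},\qquad L=\frac{(1+Q)^2}{S}.
\]
The variable $\Phi$ is the quantity that $\phi(Z)$ will estimate; for Gaussian $f$ it is
$N/S-1$. The variables $A$ and $L$ serve only as bounds, and satisfy $1\leq A\leq L$.
The letter $C$ denotes finite constants that do not depend on the data, on $\mu$
or on $\epsilon$.

\begin{lemma}\label{lem:moment}
\begin{enumerate}
 \item\label{part:point} We have $|\Phi|\leq CA$ and $L^{-1}\leq(1+W)/(1+\lambda)\leq L$.
 \item\label{part:moment} There is $\gamma\in(0,1/4)$ such that, for all $\mu$,
 \begin{equation}\label{eq:moment}
  E_\mu\left[\frac{S}{W}A^2L^{2\gamma}\right]\leq\frac{C}{1+\lambda}.
 \end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{ap:moment}.
\end{proof}

In particular, $r(\mu)=p-E_\mu[(S/W)\Phi^2]$ is finite.

\begin{lemma}\label{lem:risk}
\begin{enumerate}
 \item\label{part:ray} If $E_\mu[(S/W)\phi^2(Z)]<\infty$, then
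 \begin{equation}\label{eq:ray}
  E_\mu\left[\frac{\phi(Z)}{W}X^\T(X-\mu)\right]=E_\mu\left[\frac{S}{W}\phi(Z)\Phi\right].
 \end{equation}
 \item\label{part:risk} For every measurable $\phi$,
 \begin{equation}\label{eq:risk}
  R(\mu,\delta^\phi)=r(\mu)+E_\mu\left[\frac{S}{W}\{\phi(Z)-\Phi\}^2\right].
 \end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{ap:risk}.
\end{proof}

\section{Admissible Bayes equivariant estimators through power weights}
\label{sec:main}
Assume \eqref{eq:growth}. Since $I$ is nonincreasing, $I(\epsilon)$ is then finite for
every $\epsilon>0$. For a function $G$ of $(X,S,\mu)$, write
\[
 \av{G}=\int_{\R^p}E_\mu\left[\frac{S}{W}G\right]\bar\pi(\|\mu\|^2)\,\rd\mu .
\]
For $0<\epsilon\leq\gamma$ we use two weights, one a function of the parameter and the
other a function of the data:
\[
 k=k_\epsilon=(1+\lambda)^{-\epsilon},\qquad \ell=\ell_\epsilon=(1+W)^{-\epsilon}.
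\]
Lemma \ref{lem:moment} gives $\ell\leq kL^\gamma$, and hence
\begin{equation}\label{eq:basic}
 \av{\ell A^2L^\gamma}\leq\av{kA^2L^{2\gamma}}\leq CI(\epsilon)<\infty .
\end{equation}
Thus $G\mapsto\av{\ell G}/\av{\ell}$ is the expectation under a probability measure
$P_\epsilon$, and $\Phi$ is $P_\epsilon$-integrable.
By \eqref{eq:delta}, $\delta_\pi=\delta^{\phi_\pi}$ with
$\phi_\pi(z)=\|z\|^2-z^\T M_2(z)/M_1(z)$.

\begin{lemma}\label{lem:bayes}
The integrals in \eqref{eq:M} converge absolutely for almost every $z$.
For each $\epsilon\in(0,\gamma]$, the conditional expectation of $\Phi$ given $Z$ under
$P_\epsilon$ is $\phi_\pi(Z)$.
\end{lemma}
\begin{proof}
See Appendix \ref{ap:bayes}.
\end{proof}

Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $f$ satisfies F.1, F.2 and F.3.1, and that $\pi$ satisfies \eqref{eq:growth}.
If $\delta\in\mathcal{D}_\xi$ and $R(\mu,\delta)\leq R(\mu,\delta_\pi)$ for all $\mu$,
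then $\delta=\delta_\pi$ almost everywhere.
Hence $\delta_\pi$ is admissible in $\mathcal{D}_\xi$ and in $\mathcal{D}_\psi$.
\end{thm}
\begin{proof}
See Appendix \ref{ap:main}.
\end{proof}

To recover the theorem of MS, we recall their conditions on the prior,
in which $\kappa(\lambda)=\lambda\pi'(\lambda)/\pi(\lambda)$.
\begin{assumptionpi}\mbox{}
\begin{enumerate}[leftmargin=4em]
 \item[A.1] $\pi$ has a derivative on $(0,\infty)$.
 \item[A.2] On $[0,1]$, $\pi(\lambda)=\lambda^\alpha\nu(\lambda)$ with $\alpha>-1/2$,
  $0<\nu(0)<\infty$, and $\lambda\nu'(\lambda)\to0$ as $\lambda\to0$.
 \item[A.3.1] As $\lambda\to\infty$, $\kappa(\lambda)$ has a limit in $[-1,0)$.
 \item[A.3.2] As $\lambda\to\infty$, $\kappa(\lambda)\to0$, and either $\kappa$ eventually
  increases to $0$ from below, or $\limsup|\kappa(\lambda)|\log\lambda<1$.
\end{enumerate}
\end{assumptionpi}

\begin{corollary}[Theorem 4.2 of MS]\label{cor:MS}
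Suppose that A.1, A.2, F.1 and F.2 hold, together with either A.3.1 and F.3.1 (Case I),
or A.3.2 and F.3.2 (Case II). Then $\delta_\pi$ is admissible in $\mathcal{D}_\psi$.
\end{corollary}
\begin{proof}
F.3.2 implies F.3.1, so only \eqref{eq:growth} needs checking.
By A.1 and A.2, $\pi$ is integrable on bounded intervals.
Under either A.3.1 or A.3.2 there is $b\in(0,1)$ with $\kappa(\lambda)\leq b/\log\lambda$
for all large $\lambda$. Then $\pi(\lambda)/(\log\lambda)^b$ is eventually nonincreasing, and
\[
 I(\epsilon)\leq C+C\int_1^\infty\frac{(\log\lambda)^b}{\lambda^{1+\epsilon}}\,\rd\lambda
 =C+\frac{C\,\Gamma(1+b)}{\epsilon^{1+b}}=o(\epsilon^{-2}).\qedhere
\]
\end{proof}

\begin{remark}
For the differentiable priors of MS, the formula for $\phi_\pi$ in Lemma \ref{lem:bayes}
can also be read off from their equation (F.2) and Lemma I.3. They use that lemma in
Case II to separate out the James--Stein constant $(p-2)/(n+2)$.
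What shortens the proof here is that the identity holds for each fixed $\mu$, so that the
factor $1/(1+\lambda)$ comes from \eqref{eq:moment} and not from the gradient of the prior.
For the Gaussian model with bounded $\lambda$, a related conditional risk decomposition
was used by \citet{KM2012}.
\end{remark}

\begin{remark}
Condition \eqref{eq:growth} holds in particular when
$\int_0^\infty\pi(\lambda)/(1+\lambda)\,\rd\lambda<\infty$.
For a normal mean with known scale, \citet{MS2021b} obtain admissibility under the analogous
condition on the mixing measure of a normal scale mixture prior.
\end{remark}

\subsection{Some further cases}
Theorem \ref{thm:main} also applies in some situations outside Corollary \ref{cor:MS}.

\begin{corollary}\label{cor:further}
Suppose that $f$ satisfies F.1, F.2 and F.3.1. Let $\pi$ be integrable on bounded intervals,
with $\pi(\lambda)=O(\{\log\lambda\}^b)$ as $\lambda\to\infty$ for some $b<1$.
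Then $\delta_\pi$ is admissible in $\mathcal{D}_\xi$.
This includes $\pi(\lambda)=\lambda^\alpha$ for $-1<\alpha\leq0$.
\end{corollary}
\begin{proof}
We may take $b\in(0,1)$, and then the bound on $I(\epsilon)$ in the preceding proof applies.
\end{proof}

For example, take $\pi\equiv1$ and a multivariate $t$ density with $d$ degrees of freedom.
Corollary \ref{cor:further} requires $d>4$, whereas F.3.2 requires $d>6$.
The range $d>4$ cannot be enlarged with the definition \eqref{eq:delta}. Indeed, for
$\pi\equiv1$ the integral over $\eta$ in $M_1$ is a positive multiple of
$\int_0^\infty t^{N/2+1}f(t)\rd t$, which diverges when $d\leq4$.

\section{Concluding remarks}
\label{sec:cr}
By \eqref{eq:moment} and \eqref{eq:risk}, no member of $\mathcal{D}_\xi$ improves on the
risk of $X$ at $\mu$ by more than $C/(1+\lambda)$, even if it is chosen with knowledge of
$\mu$. This explains why the size of the prior enters the proof and its smoothness does not.
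Remark \ref{rem:boundary} extends the argument to the borderline growth
$\pi(\lambda)=O(\log\lambda)$, which the assumptions of MS exclude.
Lemma \ref{lem:risk} depends on scale equivariance, so we make no claim about
admissibility among all estimators.

\appendix

\section{Proof of Lemma \ref{lem:moment}}
\label{ap:moment}
By F.3.1, there are $\gamma\in(0,1/4)$ and $t_0>0$ such that $t^\beta f(t)$ is nonincreasing
on $[t_0,\infty)$, where $\beta=N/2+2+3\gamma$. For $t\geq t_0$ it follows that
$2F(t)\leq f(t)\int_t^\infty(t/s)^\beta\rd s=tf(t)/(\beta-1)$.
Since $f$ is continuous and positive on $[0,t_0]$,
\begin{equation}\label{eq:f}
 f(t)\leq C(1+t)^{-\beta}\quad\text{and}\quad F(t)\leq C(1+t)f(t)\qquad\text{for all }t\geq0 .
\end{equation}

[Part \ref{part:point}]
The bound $|\Phi|\leq CA$ follows from \eqref{eq:f} and $A\geq1$.
The triangle and Cauchy--Schwarz inequalities give
\begin{gather*}
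 \sqrt{S(1+W)}=\|(X,U)\|\leq\sqrt{\lambda}+\sqrt{Q}\leq\sqrt{(1+\lambda)(1+Q)},\\
 \sqrt{\lambda}\leq\sqrt{W}\sqrt{S}+\|X-\mu\|\leq\sqrt{(1+W)Q}.
\end{gather*}
Hence $(1+W)/(1+\lambda)\leq A\leq L$ and $(1+\lambda)/(1+W)\leq1+Q\leq L$.

[Part \ref{part:moment}]
Since $(S/W)A^2=(1+Q)^2/\|X\|^2$, the bound on $f$ in \eqref{eq:f} shows that the left side
of \eqref{eq:moment} is at most
\[
 C\iint\frac{(1+\|x-\mu\|^2+\|u\|^2)^{\gamma-N/2}}{\|x\|^2\|u\|^{4\gamma}}\,\rd u\,\rd x
 \leq C\int_{\R^p}\frac{\rd x}{\|x\|^2(1+\|x-\mu\|)^{p+2\gamma}}.
\]
Here we substituted $u=(1+\|x-\mu\|^2)^{1/2}v$. The resulting integral
$\int_{\R^n}\|v\|^{-4\gamma}(1+\|v\|^2)^{\gamma-N/2}\rd v$ is finite because
$4\gamma<n<N+2\gamma$.

Let $\rho=(1+\|\mu\|)/2\geq1/2$. The region $\|x\|>\rho$ contributes at most $C\rho^{-2}$.
On $\|x\|\leq\rho$ we have $1+\|x-\mu\|\geq\rho$. As $p\geq3$, this region contributes at most
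$C\rho^{-p}\int_{\|x\|\leq\rho}\|x\|^{-2}\rd x\leq C\rho^{-2}$.
Finally, $4\rho^2\geq1+\lambda$. \qed

\section{Proof of Lemma \ref{lem:risk}}
\label{ap:risk}
[Part \ref{part:ray}]
Note that $(S/W)\phi^2(Z)=\|\phi(Z)X/W\|^2$. Both sides of \eqref{eq:ray} therefore converge
absolutely, by the Cauchy--Schwarz inequality.
Use polar coordinates $(x,u)=t\omega$ in $\R^N$, with volume element $t^{N-1}\rd t\,\rd\omega$.
We have $t\,\partial Q/\partial t=2\{x^\T(x-\mu)+S\}$ and $F'=-f/2$, so
\[
 \frac{\partial}{\partial t}\left\{t^NF(Q)\right\}
 =t^{N-1}f(Q)\left\{S\Phi-x^\T(x-\mu)\right\}.
\]
The function $t^NF(Q)$ vanishes at $t=0$ and, by \eqref{eq:f}, as $t\to\infty$.
So the right side has integral zero over $t\in(0,\infty)$.
Multiplying by $\phi(Z)/W$, which depends only on $\omega$, and integrating over $\omega$
gives \eqref{eq:ray}.

[Part \ref{part:risk}]
If $E_\mu[(S/W)\phi^2]=E_\mu\|\delta^\phi-X\|^2$ is infinite, so are both sides of
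\eqref{eq:risk}. Otherwise, expanding the loss and using \eqref{eq:ray} gives
$R(\mu,\delta^\phi)=p+E_\mu[(S/W)(\phi^2-2\phi\Phi)]$, which is \eqref{eq:risk}. \qed

\section{Proof of Lemma \ref{lem:bayes}}
\label{ap:bayes}
In the integral defining $\av{G}$, replace $\rd u$ by $c_ns^{n/2-1}\rd s$ and change to the
variables $z=x/\sqrt{s}$, $\theta=\mu/\sqrt{s}$ and $\eta=s$. This gives
\begin{equation}\label{eq:cv}
 \av{G}=c_n\iiint G\,\|z\|^{-2}q(z,\theta,\eta)\,\rd\theta\,\rd\eta\,\rd z .
\end{equation}
Let $B\subset\R^p$ be a bounded Borel set. On $\{z\in B\}$ the weight $\ell$ is bounded
away from zero. Also $1$, $|\Phi|$ and $\|\theta\|\leq\|z\|+\sqrt{A}$ are bounded there by
multiples of $A$. By \eqref{eq:basic}, all three are integrable over this set.
Hence $M_1$ and $M_2$ converge absolutely almost everywhere, and $M_1>0$ by F.1.

Now integrate \eqref{eq:ray}, with $\phi=1_B$, against $\bar\pi(\|\mu\|^2)$.
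Since $x^\T(x-\mu)/s=z^\T(z-\theta)$, we obtain
\[
 \av{1_B(Z)\Phi}=\av{1_B(Z)Z^\T(Z-\theta)}=\av{1_B(Z)\phi_\pi(Z)}.
\]
As $B$ is arbitrary, $\Phi$ has mean $\phi_\pi(z)$ under the density $q(z,\cdot,\cdot)/M_1(z)$,
for almost every $z$. Because $\ell$ depends only on $z$, \eqref{eq:cv} shows that this is
the conditional density given $Z=z$ under every $P_\epsilon$. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{ap:main}
Let $D=\Phi-\phi_\pi(Z)$ and $a=\gamma^2/3$, and take $0<\epsilon\leq a$.

[The residual]
Conditional expectation is a contraction on $L^{2+\gamma}(P_\epsilon)$, so Lemma
\ref{lem:bayes} gives $\av{\ell|D|^{2+\gamma}}\leq8\av{\ell|\Phi|^{2+\gamma}}$.
Considering $|D|\geq L^{\gamma/3}$ and $|D|<L^{\gamma/3}$ separately, we see that
$L^aD^2\leq|D|^{2+\gamma}+L^\gamma$.
Both $|\Phi|^{2+\gamma}$ and $L^\gamma$ are at most $CA^2L^\gamma$. Hence, by \eqref{eq:basic},
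\begin{equation}\label{eq:D}
 \av{\ell L^aD^2}\leq CI(\epsilon).
\end{equation}

[The two weights]
Let $J=\log\{(1+W)/(1+\lambda)\}$. Then $k=\ell e^{\epsilon J}$, and $e^{|J|}\leq L$ by
Lemma \ref{lem:moment}. Thus $k\leq\ell L^a$ and, by the convexity of $\sinh$ on $[0,\infty)$,
\begin{equation}\label{eq:weights}
 \frac{(k-\ell)^2}{k}=4\ell\sinh^2\frac{\epsilon J}{2}
 \leq\frac{\epsilon^2}{a^2}\,4\ell\sinh^2\frac{aJ}{2}
 \leq\frac{\epsilon^2}{a^2}\,\ell L^a .
\end{equation}

[The risk comparison]
Suppose that $R(\mu,\delta^\phi)\leq R(\mu,\delta_\pi)$ for all $\mu$, and let
$g=\phi(Z)-\phi_\pi(Z)$. In \eqref{eq:risk}, cancel $r(\mu)$ and integrate against
$k\bar\pi$. This gives
\[
 \av{k(g-D)^2}\leq\av{kD^2},
\]
and the right side is finite by \eqref{eq:D}. Therefore $\av{kg^2}$ is finite, and
$\av{kg^2}\leq2\av{kgD}$.
By the Cauchy--Schwarz inequality, \eqref{eq:weights} and \eqref{eq:D},
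\[
 \av{|(k-\ell)gD|}\leq\av{kg^2}^{1/2}\av{(k-\ell)^2D^2/k}^{1/2}
 \leq C\av{kg^2}^{1/2}\{\epsilon^2I(\epsilon)\}^{1/2}.
\]
In particular, $\ell gD=kgD-(k-\ell)gD$ is integrable. Since $g$ is a function of $Z$,
Lemma \ref{lem:bayes} gives $\av{\ell gD}=0$. Consequently
\begin{equation}\label{eq:final}
 \av{kg^2}\leq2\av{(k-\ell)gD},\qquad\text{and so}\qquad
 \av{kg^2}\leq C\epsilon^2I(\epsilon).
\end{equation}
As $\epsilon\downarrow0$ we have $k\uparrow1$, and \eqref{eq:growth} yields $\av{g^2}=0$.
So $g=0$ almost surely under some $\mu$. Since $f>0$, it follows that
$\delta^\phi=\delta_\pi$ for almost every $(x,u)$. \qed

\begin{remark}\label{rem:boundary}
Theorem \ref{thm:main} remains true if $\epsilon^2I(\epsilon)$ is merely bounded as
$\epsilon\downarrow0$. This is the case when $\pi$ is integrable on bounded intervals and
$\pi(\lambda)=O(\log\lambda)$.
Everything up to \eqref{eq:final} is unchanged, and \eqref{eq:final} now gives
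$\av{g^2}<\infty$. Fix $w>0$, and split $\av{(k-\ell)gD}$ according to whether $W\leq w$ or
$W>w$. On the first set $\ell_\epsilon\leq(1+w)^a\ell_a$. The Cauchy--Schwarz inequality on
each set, with \eqref{eq:weights} and \eqref{eq:D}, gives
\[
 \av{kg^2}\leq C\epsilon\left\{(1+w)^aI(a)\av{g^2}\right\}^{1/2}
 +C\av{1_{\{W>w\}}g^2}^{1/2}.
\]
Letting $\epsilon\downarrow0$ and then $w\to\infty$ shows that $\av{g^2}=0$.
\end{remark}

\end{document}
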